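\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\ext{\mathrm{ext}}
\def\Cord{\operatorname{Cord}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The cord ring from reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ng's theorem that the cord ring of a knot is
its degree zero knot contact homology. The skein relation for cords is
read as the formula for a reflection in a Hermitian module, and the
relations of contact homology as the condition for a labeling of a
braid by roots to close up. The only theorem we quote is the Wirtinger
presentation. The argument also covers links, closed braids in the
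solid torus, and the abelian cord ring.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

In \cite{I}, Ng used a braid presentation of a knot $K$ to define a
ring $HC_0(K)$, the degree $0$ part of knot contact homology. In
\cite{II}, he showed that the same ring can be built from paths with
ends on $K$. Our purpose here is to give a short proof of this fact.

\begin{definition}
Let $K\subset\R^3$ be a smooth knot or link. A \emph{cord} is a
continuous path in $\R^3$ that meets $K$ at its two ends and nowhere
else. The \emph{cord ring} $\Cord(K)$ is the noncommutative unital ring
with one generator for each homotopy class of cords, subject to two
\emph{skein relations}. First, a contractible cord equals $-2$. Second,
\[
\gamma+\gamma'+\alpha\cdot\beta=0
\]
whenever $\gamma'$ results from pushing an interior point of $\gamma$
once across $K$, and $\alpha,\beta$ are, in order, the two pieces into
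which the cord breaks as it crosses.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{II}}]
\label{thm:knot}
For every knot or link $K$, there is a ring isomorphism
$HC_0(K)\cong\Cord(K)$.
\end{theorem}

\noindent The ring $HC_0$ is defined in Section~\ref{ssec:background}.
A braid $B$ can also be closed up inside the solid torus, where its
cords define a ring $\Cord(B)$ in the same way.

\begin{theorem}[{\cite[Theorem 1.4]{II}}]
\label{thm:braid}
For every braid $B$, there is a ring isomorphism
$HC_0(B)\cong\Cord(B)$.
\end{theorem}

The proof rests on one observation. If a vector $v$ in a Hermitian
module has $\ip vv=-2$, and $s_v$ is minus the reflection in $v$, then
\[
\ip{u}{w}+\ip{u}{s_vw}+\ip{u}{v}\ip{v}{w}=0.
\]
These are the two skein relations. We will regard the generators of
$HC_0$ as the entries of a Gram matrix, and a cord as the inner product
of two vectors, one for each of its ends.

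The argument in \cite[Sections 2--3]{II} goes through the mapping class
group of the punctured disk. It attaches polynomials to embedded arcs
using generators for the stabilizer of an arc, controls them by
induction on the height of a normal form, and extends them to immersed
arcs. It then treats the solid torus, and finally homotopies across the
braid axis. The framed version in \cite{Framed} builds on this. Berest,
Eshmatov and Yeung \cite[Sections 5--6]{BEY} later derived the
group-theoretic form of the framed theorem algebraically, by realizing
the knot DGA as an endomorphism algebra in a DG category and computing
the degree $0$ homology of that category. There is also a route through
holomorphic curves \cite{CELN,EENS}. The proof below needs none of
these constructions. It consists of one computation with the braid
representation and one homomorphism in each direction.

Several of its ingredients have appeared before. Ng's substitution
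$x_i\mapsto-1-y_i$ in \cite[Section 3.1]{II} is a form of our $s_v$,
and the cords lying above a diagram, with their crossing relations,
come from \cite[Section 4.3]{II}. Our description of cords is a variant
of the double cosets of Gadgil and Ng \cite[Appendix]{II}, phrased in
terms of the knot quandle of Joyce \cite{Joyce} and Matveev \cite{Mat}.
Ng \cite{Survey} obtained homomorphisms out of the cord algebra from
representations that send meridians to pseudoreflections. Cornwell
\cite{Cor} proved a converse, using a module very close to the module
$W$ below. The braid action on tuples of roots is classical in
Picard--Lefschetz theory \cite{Bri}, and its relatives underlie both
\cite{Hum} and \cite{BEY}. What we add is the use of a single Hermitian
form, over the free ring on Ng's generators, to compare the two rings
directly.

In Section~\ref{sec:reflections}, we rewrite the relations of $HC_0$ in
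terms of this form. In Section~\ref{sec:cords}, we put the skein
relations into the same shape and prove both theorems.

\subsection{Background material}
\label{ssec:background}

The following definitions are from \cite{I,II}. Let $\A_n$ be the free
noncommutative unital ring on symbols $a_{ij}$, where $1\le i,j\le n$
and $i\ne j$. Put $a_{ii}=-2$ and $A=(a_{ij})$. The homomorphism
$\phi\colon B_n\to\operatorname{Aut}\A_n$, which goes back to Magnus
\cite{Mag}, sends $\sigma_k$ to the automorphism
\begin{equation}
\label{eq:table}
\begin{aligned}
a_{ik}&\mapsto-a_{i,k+1}-a_{ik}a_{k,k+1}, &\quad
a_{i,k+1}&\mapsto a_{ik}, &\quad a_{k,k+1}&\mapsto a_{k+1,k},\\
a_{ki}&\mapsto-a_{k+1,i}-a_{k+1,k}a_{ki}, &
a_{k+1,i}&\mapsto a_{ki}, & a_{k+1,k}&\mapsto a_{k,k+1}.
\end{aligned}
\end{equation}
Here $i\ne k,k+1$, and all other generators are fixed. If we allow one
more index $*$, the same formulas extend $\phi_B$ to an automorphism
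$\phi^\ext_B$ of $\A_{n+1}$. Matrices $\Phi^L_B,\Phi^R_B$ over $\A_n$
are determined by
\[
\phi^\ext_B(a_{i*})=\sum_{k=1}^n(\Phi^L_B)_{ik}\,a_{k*},\qquad
\phi^\ext_B(a_{*j})=\sum_{k=1}^n a_{*k}\,(\Phi^R_B)_{kj}.
\]

\begin{definition}
Let $B\in B_n$ have closure $K$. Then $HC_0(K)=\A_n/I$ and
$HC_0(B)=\A_n/J$, where the two-sided ideal $I$ is generated by the
entries of $A-\Phi^L_BA$ and $A-A\Phi^R_B$, and the two-sided ideal $J$
is generated by the image of $1-\phi_B$.
\end{definition}

\noindent Since $\phi_B$ is a ring homomorphism, the elements
$a_{ij}-\phi_B(a_{ij})$ already generate $J$. We do not assume that
$HC_0(K)$ is independent of $B$; this will follow from
Theorem~\ref{thm:knot}.

\section{The braid representation and reflections}
\label{sec:reflections}

Let $H$ be a ring with an anti-involution $h\mapsto\bar h$. A
\emph{Hermitian module} is a right $H$--module with a biadditive
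$H$--valued form, possibly degenerate, such that
$\ip{u}{wh}=\ip uw h$ and $\ip wu=\overline{\ip uw}$. An
\emph{isometry} is a linear automorphism preserving the form. A
\emph{root} is a vector $v$ with $\ip vv=-2$, and it defines a linear
map
\[
s_vw=-w-v\ip vw.
\]

\begin{lemma}
\label{lem:reflection}
For a root $v$ and any vectors $u,w$,
\begin{equation}
\label{eq:reflect}
\ip{u}{s_vw}=-\ip uw-\ip uv\ip vw=\ip{s_vu}{w}.
\end{equation}
The map $s_v$ is an isometry with $s_vv=v$ and $s_v^2=1$. For every
isometry $T$, we have $s_{Tv}=Ts_vT^{-1}$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:reflect} and the last assertion are immediate from
the definition. We have $s_vv=-v+2v=v$, and hence
$s_v^2w=-s_vw-v\ip vw=w$. Now \eqref{eq:reflect} gives
$\ip{s_vu}{s_vw}=\ip{u}{s_v^2w}=\ip uw$.
\end{proof}

Give $\A_n\subset\A_{n+1}$ the anti-involution $\bar a_{ij}=a_{ji}$.
Let $V\subset\A_{n+1}$ be the free right $\A_n$--module with basis
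$e_i=a_{*i}$, and give it the form with Gram matrix $A$:
\[
\Big\langle\sum_i e_iu_i,\sum_j e_jw_j\Big\rangle
=\sum_{i,j}\bar u_i\,a_{ij}\,w_j.
\]
Each $e_i$ is a root.

Draw a word for $B$ as a braid diagram, where at $\sigma_k$ the strand
entering in position $k$ passes over the one entering in position
$k+1$. (Other drawing conventions change the closure by a homeomorphism
of the ambient space, and so do not affect the cord ring.) The
undercrossings cut the strands into \emph{arcs}. Write $1,\dots,n$ for
the arcs at the start of the braid and $1',\dots,n'$ for those at its
end, in order of position.

We label each arc $a$ by a root $v_a\in V$. Begin with $v_j=e_j$, and
take the crossings in order. When an arc $b$ passes under $a$ and
continues as $c$, put
\begin{equation}
\label{eq:label}
v_c=s_{v_a}v_b.
\end{equation}

\begin{proposition}
\label{prop:gram}
The labels $v_{1'},\dots,v_{n'}$ form a basis of $V$, and
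\[
(A\Phi^R_B)_{ij}=\ip{v_i}{v_{j'}},\qquad
(\Phi^L_BA)_{ij}=\ip{v_{i'}}{v_j},\qquad
\phi_B(a_{ij})=\ip{v_{i'}}{v_{j'}}.
\]
\end{proposition}

\begin{proof}
A crossing changes the $n$--tuple of labels in positions $k,k+1$ by one
of the mutually inverse moves
\[
(u,w)\cdot\sigma_k=(s_uw,u),\qquad
(u,w)\cdot\sigma_k^{-1}=(w,s_wu).
\]
The final tuple is thus $e\cdot B$, where $e=(e_1,\dots,e_n)$. We claim
that $e\cdot B=\phi^\ext_B(e)$.

Let $f=\phi^\ext_{\sigma_k}$. Taking $i=*$ in \eqref{eq:table} gives
$f(e)=e\cdot\sigma_k$. This tuple generates $V$, so $f(V)=V$. The bar
exchanges the two rows of \eqref{eq:table}, so it commutes with $f$.
Moreover, $\ip{fe_i}{fe_j}=f(a_{ij})$ for all $i,j$. Indeed,
Lemma~\ref{lem:reflection} gives
\[
\ip{e_i}{s_{e_k}e_{k+1}}=-a_{i,k+1}-a_{ik}a_{k,k+1},\qquad
\ip{s_{e_k}e_{k+1}}{e_k}=\ip{e_{k+1}}{e_k}=a_{k+1,k},
\]
and the other cases are conjugate to these or trivial. It follows that
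\begin{equation}
\label{eq:natural}
\ip{fu}{fw}=f\ip uw\qquad\text{and}\qquad f(s_vw)=s_{fv}(fw)
\end{equation}
for all $u,w\in V$ and all roots $v$. Passing to inverses and
composites, we see that every $\phi^\ext_B$ maps $V$ onto itself,
commutes with the bar, and satisfies \eqref{eq:natural}. In particular,
it commutes with the moves.

Hence $f(e\cdot\sigma_k^{-1})=f(e)\cdot\sigma_k^{-1}=e$, so the claim
holds for both letters $\sigma=\sigma_k^{\pm1}$. It follows for all
words by induction, since
\[
\phi^\ext_{B\sigma}(e)=\phi^\ext_B(e\cdot\sigma)
=\phi^\ext_B(e)\cdot\sigma.
\]
Thus the vectors $v_{j'}=\phi^\ext_B(e_j)=\sum_ke_k(\Phi^R_B)_{kj}$
form a basis, and the first formula holds. Applying the bar to this
equation gives $(\Phi^L_B)_{jk}=\overline{(\Phi^R_B)_{kj}}$, whence the
second formula. The third is \eqref{eq:natural}.
\end{proof}

For example, take the trefoil, with $B=\sigma_1^3$. The first two
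crossings produce $u=-e_2-e_1a_{12}$ and
$v_{2'}=s_ue_1=e_1(a_{12}a_{21}-1)+e_2a_{21}$. One of the generators of
$I$ is therefore $\ip{v_1}{v_2-v_{2'}}=a_{12}a_{21}+a_{12}-2$.

\section{Tails and the cord ring}
\label{sec:cords}

\subsection{Cords as pairs of tails}
\label{ssec:tails}

Let $K$ be the closure of $B$, oriented along the braid, and let $X$ be
the complement of a thin open tube around $K$. A path in $X$ with ends
on $\partial X$ becomes a cord when we attach a radius of the tube at
each end. Conversely, we can delete two short end segments from a cord
and push the rest radially into $X$; by compactness, this can be done
throughout a homotopy at once. The two operations are inverse up to
homotopy, as one sees by letting the deleted segments shrink.

We may therefore treat cords as paths in $X$ whose ends slide on
$\partial X$. The skein relations then say that constant paths equal
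$-2$ and that
\begin{equation}
\label{eq:skein}
[\alpha\beta]+[\alpha\mu^{\pm1}\beta]+[\alpha]\cdot[\beta]=0,
\end{equation}
where $\mu$ is the oriented meridian circle of $\partial X$ through the
point $\alpha(1)=\beta(0)$. Paths are composed from left to right.

Fix a base point $o$ high above the diagram, and let $G=\pi_1(X,o)$.

\begin{definition}
A \emph{tail} is a homotopy class of paths in $X$ from $o$ to
$\partial X$, where the final point may slide on $\partial X$. The
\emph{meridian} of a tail $q$ is $m_q=q\mu q^{-1}\in G$. For tails
$p,q$, we write $[p,q]$ for the class of the cord $p^{-1}q$.
\end{definition}

The group $G$ acts on tails by concatenation, and $m_{gq}=gm_qg^{-1}$.
The map $(p,q)\mapsto[p,q]$ identifies $G$--orbits of pairs of tails
with homotopy classes of cords. Its inverse sends $\gamma$ to the orbit
of $(p,p\gamma)$, where $p$ is any path from $o$ to $\gamma(0)$; during
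a homotopy of $\gamma$, we drag the end of $p$ along.

Any $\alpha,\beta$ in \eqref{eq:skein} can be written as $p^{-1}q$ and
$q^{-1}r$, by choosing a path $q$ from $o$ to $\alpha(1)$. The skein
relations are therefore exactly
\begin{equation}
\label{eq:tailskein}
[q,q]=-2,\qquad
[p,m_q^{\pm1}r]=-[p,r]-[p,q]\cdot[q,r]=[m_q^{\mp1}p,r]
\end{equation}
for all tails $p,q,r$. The outer terms of the second relation are the
same cord; we display both for comparison with \eqref{eq:reflect}.

For each arc $a$ of the braid, mark a point on top of the tube around
$a$, and let $\tau_a$ be the straight path from $o$ down to it. Let
$q_a$ be the tail of $\tau_a$, and put $x_a=m_{q_a}$. Every arc $b$ is
followed along $K$ by an arc $c$, and we let $\lambda_b$ be the path
along the top of the tube from the mark on $b$ to the mark on $c$. The
loop $g_b=\tau_b\lambda_b\tau_c^{-1}$ passes under $K$ at most once,
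and
\begin{equation}
\label{eq:step}
q_b=g_bq_c,\qquad
g_b=\begin{cases}
x_a^{\pm1}&\text{if $b$ ends by passing under $a$,}\\
1&\text{if $b=j'$, so that $c=j$.}
\end{cases}
\end{equation}
Wirtinger's theorem \cite[Section 3D]{Rol} states that $G$ is presented
by the generators $x_a$ and, for each arc $b$ with successor $c$, the
relation
\begin{equation}
\label{eq:wirtinger}
x_b=g_bx_cg_b^{-1}.
\end{equation}
Every tail has the form $gq_a$ with $g\in G$, because its end can be
slid to a mark.

\subsection{Proofs of Theorems~\ref{thm:knot} and~\ref{thm:braid}}

Define a ring homomorphism $\theta\colon\A_n\to\Cord(K)$ by
$\theta(a_{ij})=[q_i,q_j]$.

\begin{proposition}
\label{prop:theta}
The map $\theta$ is surjective, and $\theta\ip{v_a}{v_b}=[q_a,q_b]$ for
all arcs $a,b$.
\end{proposition}

\begin{proof}
Consider pairs consisting of a tail and a root of $V$. Call a set of
such pairs \emph{matched} if $\theta\ip uw=[p,r]$ for all members
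$(p,u)$ and $(r,w)$. The set of the $n$ pairs $(q_j,e_j)$ is matched.

A matched set containing $(q,v)$ and $(r,w)$ stays matched when we
adjoin $(m_q^{\pm1}r,\,s_vw)$, with either sign. Indeed, the new pair
gives $-2$ on both sides when tested against itself. Against an old
pair, in either order, the two sides expand identically by
\eqref{eq:reflect} and \eqref{eq:tailskein}.

By \eqref{eq:label} and \eqref{eq:step}, one such step for each
crossing adjoins all the pairs $(q_a,v_a)$. This proves the formula.
Every tail is $gq_a$ for some word $g$ in the meridians $m_{q_b}$, so
finitely many further steps reach any two given tails $p,r$. Hence
every cord $[p,r]$ lies in the image of $\theta$.
\end{proof}

In the other direction, a labeling by roots that closes up gives a
homomorphism out of the cord ring.

\begin{proposition}
\label{prop:psi}
Suppose that the arcs are labeled by roots $w_a$ of a Hermitian
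$H$--module, satisfying the crossing rule \eqref{eq:label} and
$w_{j'}=w_j$ for all $j$. Then there is a ring homomorphism
$\psi\colon\Cord(K)\to H$ with $\psi[q_a,q_b]=\ip{w_a}{w_b}$.
\end{proposition}

\begin{proof}
Put $\rho(x_a)=s_{w_a}$. Since these maps are involutions, the
hypotheses say that
\begin{equation}
\label{eq:closed}
w_b=\rho(g_b)w_c\qquad\text{whenever $c$ follows $b$.}
\end{equation}
By the last assertion of Lemma~\ref{lem:reflection}, $\rho$ respects
\eqref{eq:wirtinger}, and so defines an action of $G$ by isometries.

For a path $p$ from $o$ to the mark on an arc $b$, define the root
$w(p)=\rho(p\tau_b^{-1})w_b$. Extending $p$ by the meridian circle or
by $\lambda_b$ does not change it:
\[
w(p\mu)=\rho(p\tau_b^{-1})\,s_{w_b}w_b=w(p),\qquad
w(p\lambda_b)=\rho(p\tau_b^{-1})\,\rho(g_b)w_c=w(p).
\]
On each torus of $\partial X$, the paths $\lambda_b$ join up to form a
longitude. So every path in $\partial X$ between marks is homotopic to
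a product of meridian circles, paths $\lambda_b$, and their inverses.
Thus $w(p)$ depends only on the tail of $p$. We have
$w(gq)=\rho(g)w(q)$ by construction. Writing $q=gq_a$, we also get
\[
\rho(m_q)=\rho(g)s_{w_a}\rho(g)^{-1}=s_{w(q)}.
\]

Now set $\psi[p,q]=\ip{w(p)}{w(q)}$. This depends only on the
$G$--orbit of $(p,q)$, that is, on the homotopy class of the cord.
Since $w(q)$ is a root and $w(m_q^{\pm1}r)=s_{w(q)}w(r)$, equation
\eqref{eq:reflect} shows that $\psi$ respects the relations
\eqref{eq:tailskein}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knot}]
By Proposition~\ref{prop:gram}, $I$ is generated by the elements
$\ip{v_i}{v_j-v_{j'}}$ and their conjugates $\ip{v_j-v_{j'}}{v_i}$.
Since $q_{j'}=q_j$, Proposition~\ref{prop:theta} shows that $\theta$
kills them. So $\theta$ induces a surjection from $H=\A_n/I$ onto
$\Cord(K)$.

Let $N=\{w\in V:\ip uw\in I\text{ for all }u\in V\}$. This submodule
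contains $VI$, and $\bar I=I$, so $W=V/N$ is a Hermitian $H$--module.
The vectors $v_1,\dots,v_n$ span $V$, so each $v_j-v_{j'}$ lies in $N$.
Proposition~\ref{prop:psi} therefore applies to the images of the $v_a$
in $W$. It gives $\psi\colon\Cord(K)\to H$ with
$\psi\theta(a_{ij})=\ip{e_i}{e_j}=a_{ij}$. Thus the surjection
$H\to\Cord(K)$ has a left inverse, and is an isomorphism.
\end{proof}

The solid torus requires one more generator for $G$, and hence one more
isometry.

\begin{proof}[Proof of Theorem~\ref{thm:braid}]
Draw the closed braid in an annulus and thicken the annulus to a solid
torus. Place $o$ and the paths $\tau_a$ above the braid, within the
sector that contains it. The exterior $X$ now fibers over the circle,
with fiber a disk with $n$ holes. Hence $G=F\rtimes\langle t\rangle$,
where $F$ is free on $x_1,\dots,x_n$ and $t$ runs once around the solid
torus above the diagram.

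The only change in \eqref{eq:step} is that $g_{j'}=t$. The relations
\eqref{eq:wirtinger} at the crossings express the remaining $x_a$ in
terms of $x_1,\dots,x_n$, and those with $b=j'$ give the action of $t$
on $F$. So \eqref{eq:wirtinger} presents $G$ on the generators $x_a$
and $t$.

By \eqref{eq:step}, we have
$\bigcup_aFq_a=\bigcup_jFq_j=\bigcup_jFq_{j'}$ and $tFq_j=Fq_{j'}$.
This union is therefore $G$--invariant, and contains every tail. So
every tail is still $gq_a$ for a word $g$ in the $x_b$, and the proof
of Proposition~\ref{prop:theta} applies to
$\theta\colon\A_n\to\Cord(B)$. By Proposition~\ref{prop:gram}, $J$ is
generated by the elements $\ip{v_i}{v_j}-\ip{v_{i'}}{v_{j'}}$. The map
$\theta$ kills them, since $[q_{i'},q_{j'}]=[tq_i,tq_j]=[q_i,q_j]$. We
obtain a surjection $\A_n/J\to\Cord(B)$.

Since $\bar J=J$, the quotient $V/VJ$ is a Hermitian module over
$\A_n/J$. By Proposition~\ref{prop:gram}, it has an isometry $T$ with
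$Tv_j=v_{j'}$. Let $w_a$ be the image of $v_a$, and put
$\rho(x_a)=s_{w_a}$ and $\rho(t)=T$. Then \eqref{eq:closed} holds, and
the rest of the proof of Proposition~\ref{prop:psi} applies unchanged.
The resulting map $\psi$ is again a left inverse.
\end{proof}

Both isomorphisms carry the bar to the anti-involution
$[p,q]\mapsto[q,p]$ that reverses cords, since they do so on the
generators $a_{ij}$. On each side, pass to the largest commutative
quotient in which every element equals its conjugate. This identifies
the rings $HC_0^{\mathrm{ab}}(K)$ and $HC_0^{\mathrm{ab}}(B)$ of
\cite{II} with the corresponding abelian cord rings.

\end{document}
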